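# Positive temperature and linearization in nonlinear thermoviscoelasticity by time-discrete comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badal, Friedrich, Kružík, and Machill proved that the quasi-static Kelvin–Voigt model of finite-strain thermoviscoelasticity has weak solutions whose temperature obeys an exponential-in-time lower bound. We give a one-page proof, based on an $L^1$ comparison of internal energies in the known time-discrete scheme. It needs no regularized problem, no chain rule, and no assumptions on the potentials beyond those of the existence theory. With the same scheme we shorten the proof of their second result, the linearization at a positive temperature, and remove its smallness condition.

## 1. Introduction

In a Kelvin–Voigt solid the stress is the sum of an elastic and a viscous part. Viscous work is converted into heat, whereas the thermomechanical coupling may also withdraw heat. It is therefore not obvious that the temperature stays away from absolute zero.

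For frame-indifferent nonsimple materials at large strains, weak solutions with nonnegative temperature were constructed by Mielke and Roubíček [12] and, by a different staggered scheme, by Badal, Friedrich, and Kružík [3]. A frame-indifferent variant of that scheme is studied in [2]. At small strains, positivity results go back to Colli and Sprekels [7]; see [10, 16] for recent ones.

At large strains, a positive lower bound was obtained by Badal, Friedrich, Kružík, and Machill [4]. They regularize the dissipation and estimate the $L^2$ norm of $(\lambda-\theta)_+$ for a decaying barrier $\lambda(t)$. This requires a delicate chain rule, because the equation controls the time derivative of the internal energy rather than that of the temperature. Their test function also contains the heat capacity, whose gradient is handled by further assumptions.

In the first part of this article we show that both difficulties disappear if one compares *internal energies*, in $L^1$, *before* the time step tends to zero. To see the idea, consider one step
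$$w_k-\tau\Delta\theta_k=w_{k-1}+\tau h_k,\qquad w_k=W^{\rm in}(F_k,\theta_k),$$
in an insulated body, with $W^{\rm in}$ increasing in $\theta$. Given a number $\lambda_k$, put $b_k=W^{\rm in}(F_k,\lambda_k)$. The cold region $\{\theta_k<\lambda_k\}$ coincides with $\{w_k<b_k\}$, and conduction can only carry heat into it. Integrating over this region gives
$$\int_\Omega(b_k-w_k)_+\le\int_\Omega(b_k-w_{k-1}-\tau h_k)_+ .$$
What remains is a pointwise estimate of the right-hand side. The discrete temperatures need not stay above the barrier, but they miss it only by $O(\tau)$ in $L^1$.

The ingredients have precedents. Testing with a sign function is the classical $L^1$ technique of Kato [11] and Brezis and Strauss [6]. Absorbing the adiabatic term into the dissipation and comparing with an ODE appears in [9] and, for time-discrete problems, in [14]. The barrier is that of [4]. The use of frame indifference in Lemma 3.2 comes from the nonnegativity proof in [3], and identity (4.1) also appears in [2].

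In the second part we treat the linearization theorem of [4]. One discrete Gronwall argument controls temperatures above and below the reference value at once, and neither geometric rigidity nor a generalized Korn inequality enters it. The gradient bounds follow Boccardo and Gallouët [5], and the strong convergence of strain rates follows [3, 12]. To identify the limit we use the solution concept of [8] and test functions as in [13]. Both parts start from the existence theorem of [3], as does [4]. No result proved in [4] is used.

Section 2 contains the model and the results, and Section 3 recalls the scheme. Positivity is proved in Section 4 and the linearization in Section 5.

## 2. The model and main results

**Notation.** We write $I=[0,T]$, $Q=I\times\Omega$, $\Sigma=I\times\Gamma$, $a\wedge b=\min\{a,b\}$, and $\|\cdot\|_m$ for the norm of $L^m(\Omega)$. A dot denotes the time derivative. Measures are omitted from integrals.

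### 2.1. Modeling assumptions

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Its boundary $\Gamma$ is the disjoint union of $\Gamma_D$ and $\Gamma_N$, where $\Gamma_D$ has positive surface measure and Lipschitz boundary in $\Gamma$. For $p>d$ let
$$\mathcal Y=\{y\in W^{2,p}(\Omega;\mathbb R^d): y=\mathrm{id}\text{ on }\Gamma_D,\ \det\nabla y>0\},$$
and let $H^1_{\Gamma_D}$ consist of the $H^1$ fields vanishing on $\Gamma_D$. Fix $0<c_0<C_0$. The potentials $W^{\rm el}$, $H$, $W^{\rm cpl}$ are frame indifferent, and we assume:

**(W)** $W^{\rm el}:GL^+(d)\to[0,\infty)$ is $C^2$, and $C^3$ near $SO(d)$. Moreover, $W^{\rm el}(F)\ge c_0(|F|^2+(\det F)^{-q})-C_0$ with $q\ge\frac{pd}{p-d}$.

**(H)** $H$ is convex and $C^1$, with $c_0|G|^p\le H(G)\le C_0(1+|G|^p)$ and $|\partial_GH(G)|\le C_0|G|^{p-1}$.

**(C)** $W^{\rm cpl}$ is continuous on $GL^+(d)\times[0,\infty)$, is $C^2$ for $\theta>0$, and vanishes for $\theta=0$. Moreover,
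$$|W^{\rm cpl}(F,\theta)-W^{\rm cpl}(\tilde F,\theta)|\le C_0(1+|F|+|\tilde F|)|F-\tilde F|,$$
$$|\partial_F^2W^{\rm cpl}|\le C_0,\qquad|\partial_{F\theta}W^{\rm cpl}|\le\frac{C_0(1+|F|)}{\max\{\theta,1\}},\qquad c_0\le-\theta\,\partial_\theta^2W^{\rm cpl}\le C_0 .$$

**(D)** $R(F,\dot F,\theta)=\frac12\dot{\mathsf C}:D(\mathsf C,\theta)\dot{\mathsf C}$, where $\mathsf C=F^TF$ and $\dot{\mathsf C}=\dot F^TF+F^T\dot F$. The tensor $D$ is continuous, $D_{ijkl}=D_{jikl}=D_{klij}$, and $\xi:=2R$ satisfies $c_0|\dot{\mathsf C}|^2\le\xi\le C_0|\dot{\mathsf C}|^2$.

**(K)** $\mathcal K(F,\theta)=\det(F)F^{-1}\mathbb K(\theta)F^{-T}$, where $\mathbb K$ is continuous and symmetric with eigenvalues in $[c_0,C_0]$.

Set $W=W^{\rm el}+W^{\rm cpl}$ and $W^{\rm in}=W^{\rm cpl}-\theta\partial_\theta W^{\rm cpl}$. By (C),
$$c_V:=\partial_\theta W^{\rm in}\in[c_0,C_0],\qquad c_0\theta\le W^{\rm in}(F,\theta)\le C_0\theta.\tag{2.1}$$

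The data are $y_0\in\mathcal Y$, $\kappa\ge0$, nonnegative $\theta_0\in L^2(\Omega)$ and $\theta_\flat\in L^2(\Sigma)$, and loads $f\in W^{1,1}(I;L^2(\Omega;\mathbb R^d))$, $g\in W^{1,1}(I;L^2(\Gamma_N;\mathbb R^d))$. We write $\langle\ell,z\rangle=\int_\Omega f\cdot z+\int_{\Gamma_N}g\cdot z$. For $\alpha\in[1,2]$ and $\Lambda\ge1$, the heat source is
$$h(F,\dot F,\theta)=\xi^{(\alpha)}+\partial_FW^{\rm cpl}(F,\theta):\dot F,\qquad \xi^{(\alpha)}=\xi\wedge(\Lambda^{1-\alpha/2}\xi^{\alpha/2}).$$
The physical model is $\alpha=2$, where $\xi^{(2)}=\xi$. The truncation matters only for the linearization.

### 2.2. Positivity of the temperature

**Definition 2.1 (Weak solutions).** Let $y\in L^\infty(I;\mathcal Y)\cap H^1(I;H^1(\Omega;\mathbb R^d))$ with $y(0)=y_0$, let $0\le\theta\in L^1(I;W^{1,1}(\Omega))$, and put $F=\nabla y$. The pair $(y,\theta)$ is a *weak solution* if
$$\int_Q\partial_GH(\nabla^2y)\,\vdots\,\nabla^2z+\big(\partial_FW(F,\theta)+\partial_{\dot F}R(F,\dot F,\theta)\big):\nabla z=\int_I\langle\ell,z\rangle,\tag{2.2}$$
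$$\int_Q\mathcal K(F,\theta)\nabla\theta\cdot\nabla\varphi-h(F,\dot F,\theta)\varphi-W^{\rm in}(F,\theta)\dot\varphi+\kappa\int_\Sigma(\theta-\theta_\flat)\varphi=\int_\Omega W^{\rm in}(\nabla y_0,\theta_0)\varphi(0)\tag{2.3}$$
for all $z,\varphi$ smooth on $\overline Q$ with $z=0$ on $I\times\Gamma_D$ and $\varphi(T)=0$.

**Theorem 2.2 (Positivity).** *Let $\alpha=2$. Suppose that $\lambda_0:=\operatorname{ess\,inf}\theta_0>0$ and that $\theta_\flat(t)\ge\lambda_0e^{-\omega_0t}$ for some $\omega_0>0$. Then there are a weak solution $(y,\theta)$ and $\omega>0$ such that*
$$\theta(t,x)\ge\lambda_0e^{-\omega t}\qquad\text{for a.e. }(t,x)\in Q.$$

This contains [4, Theorem 2.2], with the constant $\max\{\omega,1/\lambda_0\}$. There, $p\ge2d$ and condition (L.2) below are assumed in addition.

### 2.3. Linearization at a positive temperature

Fix $\theta_c>0$, $\alpha\in[1,2]$, and $\Lambda\ge1$. For small $\varepsilon>0$ we take the load $\varepsilon\ell$ and the data
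$$y_0=\mathrm{id}+\varepsilon u_0,\qquad\theta_0=\theta_c+\varepsilon^\alpha\mu_0\ge0,\qquad\theta_\flat=\theta_c+\varepsilon^\alpha\mu_\flat\ge0,$$
where $u_0\in W^{2,p}\cap H^1_{\Gamma_D}$, $\mu_0\in L^2(\Omega)$, and $\mu_\flat\in L^2(\Sigma)$. We assume:

**(L.1)** $W(F,\theta_c)\ge c_0\operatorname{dist}^2(F,SO(d))$, $W(\cdot,\theta_c)=0$ on $SO(d)$, and $H(0)=0$.

**(L.2)** $W^{\rm cpl}$ is $C^3$ for $\theta>0$, $W^{\rm in}$ is $C^3$ for $\theta\ge0$, and $|\partial_{F\theta\theta}W^{\rm cpl}|+|\partial_\theta^2W^{\rm in}|\le C_0(1+|F|)$.

**(L.3)** $|\partial_{F\theta}W^{\rm cpl}(F,\theta_c)|\le C_0\varepsilon^{\alpha-1}(1+|F|)$ and $|\partial_{FF\theta}W^{\rm cpl}(F,\theta_c)|\le C_0\varepsilon^{\alpha-1}$. The limit $\hat{\mathbb B}=\lim_{\varepsilon\to0}\varepsilon^{1-\alpha}\partial_{F\theta}W^{\rm cpl}(\mathrm{Id},\theta_c)$ exists.

As in [4], $W^{\rm cpl}$ may depend on $\varepsilon$. It is understood that all bounds, including the $C^3$ bound for $W(\cdot,\theta_c)$ near $\mathrm{Id}$, are uniform in $\varepsilon$, and that $\mathbb C_W=\partial_F^2W(\mathrm{Id},\theta_c)$ and $\bar c=c_V(\mathrm{Id},\theta_c)$ do not depend on $\varepsilon$.

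Let $\mathbb C_D=4D(\mathrm{Id},\theta_c)$, $\bar{\mathbb K}=\mathbb K(\theta_c)$, and $e(u)=\operatorname{sym}\nabla u$. Put $\mathbb B^{(1)}=\hat{\mathbb B}$ and $\mathbb C_D^{(2)}=\mathbb C_D$, and let $\mathbb B^{(\alpha)}$ and $\mathbb C_D^{(\alpha)}$ vanish for all other $\alpha$. By frame indifference and (L.1), these tensors act only on symmetric parts.

**Definition 2.3 (Solutions of the linearized system).** A pair $u\in H^1(I;H^1_{\Gamma_D})$, $\mu\in L^1(I;W^{1,1}(\Omega))$ with $u(0)=u_0$ is a *weak solution* if, for $z,\varphi$ as in Definition 2.1,
$$\int_Q\big(\mathbb C_We(u)+\mathbb C_De(\dot u)+\mathbb B^{(\alpha)}\mu\big):\nabla z=\int_I\langle\ell,z\rangle,\tag{2.4}$$
$$\int_Q\bar{\mathbb K}\nabla\mu\cdot\nabla\varphi-S\varphi-\bar c\mu\dot\varphi+\kappa\int_\Sigma(\mu-\mu_\flat)\varphi=\bar c\int_\Omega\mu_0\varphi(0),\tag{2.5}$$
where $S=\mathbb C_D^{(\alpha)}e(\dot u):e(\dot u)+\theta_c\hat{\mathbb B}:e(\dot u)$.

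With a source $\tilde S\in L^2(Q)$ in place of $S$, equation (2.5) has exactly one solution $\mu[\tilde S]$ in the energy space $\mathcal X=L^2(I;H^1(\Omega))\cap H^1(I;H^1(\Omega)^*)$. A weak solution is *admissible* if $\mu[S_j]\to\mu$ in $L^1(Q)$ whenever $S_j\in L^2(Q)$ and $S_j\to S$ in $L^1(Q)$. For $\alpha<2$ this implies $\mu=\mu[S]$.

**Theorem 2.4 (Linearization).** *Assume (L.1)–(L.3). The linearized system has exactly one admissible weak solution $(u,\mu)$. For small $\varepsilon$ there are weak solutions $(y_\varepsilon,\theta_\varepsilon)$ of the nonlinear system such that $u_\varepsilon=\varepsilon^{-1}(y_\varepsilon-\mathrm{id})$ and $\mu_\varepsilon=\varepsilon^{-\alpha}(\theta_\varepsilon-\theta_c)$ satisfy, as $\varepsilon\to0$,*
$$u_\varepsilon\to u\ \text{ in }H^1(I;H^1),\qquad\mu_\varepsilon\to\mu\ \text{ in }L^s(Q),\qquad\mu_\varepsilon\rightharpoonup\mu\ \text{ in }L^r(I;W^{1,r})$$
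*for all $1\le s<\frac2\alpha+\frac4{\alpha d}$ and $1\le r<\frac{2d+4}{\alpha d+2}$.*

Compared with [4, Theorem 2.5], we do not need $p\ge2d$, conditions (C.9)–(C.10) of that paper, or, for $\alpha=1$, a large $\Lambda$ and a small thermal expansion. Uniqueness is stated in [4] among all weak solutions. Wherever that holds, our conclusion is the same. On general Lipschitz domains it can fail, as Appendix A shows, which is why we add admissibility.

## 3. Time-discrete solutions

Let $\tau=T/N\le1$ and $\delta_\tau a_k=(a_k-a_{k-1})/\tau$. We write $\overline a_\tau$ and $\underline a_\tau$ for the step functions equal to $a_k$ and $a_{k-1}$ on $((k-1)\tau,k\tau]$. The means of $\ell$ and $\theta_\flat$ over this interval are $\ell_k$ and $\theta_{\flat,k}$. Given $y_k$ and $\theta_k$, set
$$F_k=\nabla y_k,\qquad w_k=W^{\rm in}(F_k,\theta_k),\qquad\mathcal K_k=\mathcal K(F_k,\theta_k),$$
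and let $\xi_k$, $h_k$ be the values of $\xi$, $h$ at $(F_{k-1},\delta_\tau F_k,\theta_{k-1})$.

We quote the existence theorem [3, Theorem 2.3 and Proposition 2.5], together with the Euler–Lagrange equations and bounds from [3, Section 3].

**Proposition 3.1 (The staggered scheme).** *For small $\tau$ there are $y_k\in\mathcal Y$ and $0\le\theta_k\in H^1(\Omega)$, $1\le k\le N$, with the following properties.*

*(i) For all $z\in W^{2,p}\cap H^1_{\Gamma_D}$ and $\varphi\in H^1(\Omega)$,*
$$\int_\Omega\partial_GH(\nabla^2y_k)\,\vdots\,\nabla^2z+\big(\partial_FW(F_k,\theta_{k-1})+\partial_{\dot F}R(F_{k-1},\delta_\tau F_k,\theta_{k-1})\big):\nabla z=\langle\ell_k,z\rangle,\tag{3.1}$$
$$\int_\Omega(\delta_\tau w_k-h_k)\varphi+\mathcal K_{k-1}\nabla\theta_k\cdot\nabla\varphi+\kappa\int_\Gamma(\theta_k-\theta_{\flat,k})\varphi=0.\tag{3.2}$$

*(ii) There is $M$, independent of $\tau$, with $|F_k|,|F_k^{-1}|\le M$ and $\sum_k\tau\|\delta_\tau F_k\|_2^2\le M$.*

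*(iii) There is a weak solution $(y,\theta)$ such that, along a sequence $\tau\to0$, we have $\overline F_\tau,\underline F_\tau\to\nabla y$ uniformly, $\overline{(\delta_\tau y)}_\tau\to\dot y$ in $L^2(I;H^1)$, and $\overline\theta_\tau,\underline\theta_\tau\to\theta$ in $L^1(Q)$.*

We use this result in the same generality as [4, Sections 2.2 and 3]. In [3], $\theta_\flat$ is taken $W^{1,1}$ in time and $\Gamma_N$ has positive measure; see also [2] for the scheme without these conventions. The truncated scheme appears in the small-strain part of [3] with $\Lambda=1$. Dividing the potentials, $\mathbb K$, $\kappa$, and $\ell$ by $\Lambda$ reduces the general case to that one.

**Lemma 3.2 (Estimate on the coupling).** *Let $V\in\{W^{\rm cpl},W^{\rm in}\}$ and $\hat V(\mathsf C,\theta)=V(\sqrt{\mathsf C},\theta)$. Then $V(F,\theta)=\hat V(F^TF,\theta)$ and $\partial_FV:\dot F=\partial_{\mathsf C}\hat V:\dot{\mathsf C}$. On the convex set of symmetric matrices with spectrum in $[M^{-2},M^2]$,*
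$$|\partial_{\mathsf C}\hat V(\mathsf C,\theta)|\le L(\theta\wedge1),\qquad L=L(M).$$

*Proof.* The identities follow from frame indifference and the polar decomposition. By (C), $\partial_FW^{\rm cpl}$ is bounded by $C_0(1+2|F|)$, is Lipschitz in $\theta$ with constant $C_0(1+|F|)$, and vanishes at $\theta=0$. Also $\theta|\partial_{F\theta}W^{\rm cpl}|\le C_0(1+|F|)(\theta\wedge1)$. Hence $|\partial_FV|\le C(1+|F|)(\theta\wedge1)$. It remains to note that the square root is smooth on positive definite matrices. ∎

## 4. Strict positivity of the temperature

*Proof of Theorem 2.2.* With $M$ and $L$ as above, set
$$A=\frac{L^2}{2c_0^2},\qquad\omega=\max\Big\{\omega_0,\frac{2AC_0}{c_0}\Big\},\qquad\lambda_k=\lambda_0(1-\omega\tau)^k,\qquad b_k=W^{\rm in}(F_k,\lambda_k).$$
Let $\omega\tau<1$, so that $A\tau<1$ as well. We have $b_0\le w_0$ and $\lambda_k\le\lambda_0e^{-\omega k\tau}\le\theta_{\flat,k}$.

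*Step 1 (Pointwise estimate):* Put $\dot{\mathsf C}_k=(\delta_\tau F_k)^TF_{k-1}+F_{k-1}^T\delta_\tau F_k$. Then $\xi_k\ge c_0|\dot{\mathsf C}_k|^2$ and
$$F_k^TF_k-F_{k-1}^TF_{k-1}=\tau\dot{\mathsf C}_k+(F_k-F_{k-1})^T(F_k-F_{k-1}).\tag{4.1}$$
For every $\sigma\ge0$, Young's inequality, $(\sigma\wedge1)^2\le\sigma$, and (2.1) give
$$L(\sigma\wedge1)|\dot{\mathsf C}_k|\le\tfrac12\xi_k+A\,W^{\rm in}(F_{k-1},\sigma).\tag{4.2}$$
Lemma 3.2 for $W^{\rm cpl}$ and (4.2) with $\sigma=\theta_{k-1}$ yield
$$w_{k-1}+\tau h_k\ge(1-A\tau)w_{k-1}+\tfrac\tau2\xi_k.\tag{4.3}$$
For the barrier we use (2.1), then Lemma 3.2 for $W^{\rm in}$ together with (4.1), and then (4.2) with $\sigma=\lambda_{k-1}$:
$$\begin{aligned}b_k&\le W^{\rm in}(F_k,\lambda_{k-1})-c_0\omega\tau\lambda_{k-1}\\&\le b_{k-1}+\tau\big(\tfrac12\xi_k+Ab_{k-1}\big)+L|F_k-F_{k-1}|^2-c_0\omega\tau\lambda_{k-1}\\&\le(1-A\tau)b_{k-1}+\tfrac\tau2\xi_k+L|F_k-F_{k-1}|^2 .\end{aligned}$$
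The last line uses $c_0\omega\lambda_{k-1}\ge2AC_0\lambda_{k-1}\ge2Ab_{k-1}$. When we subtract (4.3), the dissipation cancels:
$$b_k-w_{k-1}-\tau h_k\le(b_{k-1}-w_{k-1})_++L|F_k-F_{k-1}|^2.\tag{4.4}$$

*Step 2 (Integration over the cold region):* Test (3.2) with $\varphi_j=\big(j(\lambda_k-\theta_k)_+\big)\wedge1$. The conduction term is nonpositive, since $\nabla\varphi_j$ is a nonpositive multiple of $\nabla\theta_k$. The boundary term is nonpositive, since $\theta_k<\lambda_k\le\theta_{\flat,k}$ wherever $\varphi_j>0$. Letting $j\to\infty$, we obtain
$$\int_{\{\theta_k<\lambda_k\}}(w_k-w_{k-1}-\tau h_k)\ge0 .$$
By (2.1), $\{\theta_k<\lambda_k\}=\{w_k<b_k\}$. Together with (4.4), this gives
$$\int_\Omega(b_k-w_k)_+\le\int_{\{\theta_k<\lambda_k\}}(b_k-w_{k-1}-\tau h_k)\le\int_\Omega(b_{k-1}-w_{k-1})_++L\tau^2\|\delta_\tau F_k\|_2^2 .$$

*Step 3 (Conclusion):* Summing over $k$ and using Proposition 3.1(ii), we get for every $n\le N$
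$$c_0\int_\Omega(\lambda_n-\theta_n)_+\le\int_\Omega(b_n-w_n)_+\le LM\tau .$$
Along the sequence of Proposition 3.1(iii), $\overline\theta_\tau\to\theta$ in $L^1(Q)$ and $\overline\lambda_\tau\to\lambda_0e^{-\omega t}$ uniformly. Hence $\int_Q(\lambda_0e^{-\omega t}-\theta)_+=0$. ∎

## 5. Linearization at positive temperatures

For each $\varepsilon$, let $(y_\varepsilon,\theta_\varepsilon)$ be the solution from Proposition 3.1(iii), and let $\tau$ run through the corresponding sequence. Constants are independent of $\varepsilon$ and $\tau$. Put $\rho=2/\alpha\in[1,2]$ and
$$u_k=\frac{y_k-\mathrm{id}}\varepsilon,\quad\mu_k=\frac{\theta_k-\theta_c}{\varepsilon^\alpha},\quad v_k=\frac{w_k-W^{\rm in}(F_k,\theta_c)}{\varepsilon^\alpha},\quad S_k=\frac{h_k-\delta_\tau W^{\rm in}(F_k,\theta_c)}{\varepsilon^\alpha}.$$
By (2.1), $v_k$ is $\mu_k$ times a factor in $[c_0,C_0]$. Equation (3.2) becomes
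$$\int_\Omega\delta_\tau v_k\,\varphi+\mathcal K_{k-1}\nabla\mu_k\cdot\nabla\varphi+\kappa\int_\Gamma(\mu_k-\mu_{\flat,k})\varphi=\int_\Omega S_k\varphi.\tag{5.1}$$

Choose $\eta>0$ so small that $\mathcal U=\{|F-\mathrm{Id}|\le2\eta\}$ lies in the neighborhood where $W(\cdot,\theta_c)$ is bounded in $C^3$. Decreasing $\eta$, we obtain from the ordinary Korn inequality that
$$\int_\Omega\xi(F,\nabla z,\theta)\ge c\|z\|_{H^1}^2\qquad\text{for }z\in H^1_{\Gamma_D}\text{ and }F:\Omega\to\mathcal U.\tag{5.2}$$
For $F\in\mathcal U$ and $V\in\{W^{\rm cpl},W^{\rm in}\}$, conditions (C) and (L.2) give
$$|\partial_FV(F,\theta)-\partial_FV(F,\theta_c)|\le C(|\theta-\theta_c|\wedge1),\qquad|c_V(F,\theta)-\bar c|\le C(|F-\mathrm{Id}|+|\theta-\theta_c|).\tag{5.3}$$
In particular, if $F_k$ takes values in $\mathcal U$, then $v_k\in H^1(\Omega)$ for $k\ge1$, and
$$\nabla v_k=c_k\nabla\mu_k+e_k,\qquad c_k=c_V(F_k,\theta_k),\qquad|e_k|\le C\varepsilon^{-\alpha}(\varepsilon^\alpha|\mu_k|\wedge1)|\nabla^2y_k|.\tag{5.4}$$

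### 5.1. A priori estimates

**Proposition 5.1.** *Let $\varepsilon$ be small, and let $\tau$ be small depending on $\varepsilon$. Then*
$$\|F_k-\mathrm{Id}\|_\infty+\|\nabla^2y_k\|_p\le C\varepsilon^{2/p},\qquad\sum_k\tau\big(\|\delta_\tau u_k\|_{H^1}^2+\|S_k\|_\rho^\rho\big)\le C.$$
*Moreover, $\overline\mu_\tau$ and $\overline v_\tau$ are bounded in $L^s(Q)\cap L^r(I;W^{1,r})$ for $s,r$ as in Theorem 2.4.*

*Proof.* By Proposition 3.1(iii), we may assume $\|F_k-F_{k-1}\|_\infty\le\eta$ for all $k$. We argue by induction, supposing that $F_0,\dots,F_n$ take values in $\mathcal U$. Let $m\le n$ and
$$E_m=\varepsilon^{-2}\|\nabla^2y_m\|_p^p+\sum_{k\le m}\tau\|\delta_\tau u_k\|_{H^1}^2 .$$

*Step 1 (Mechanical estimate):* Test (3.1) with $\delta_\tau y_k$. Convexity of $H$ and $H(G)\le C|G|^p$ give
$$\varepsilon^{-2}\int_\Omega H(\nabla^2y_m)+\sum_{k\le m}\tau\int_\Omega\big(\varepsilon^{-2}\xi_k+\varepsilon^{-1}\partial_FW(F_k,\theta_{k-1}):\nabla\delta_\tau u_k\big)\le C\varepsilon^{p-2}+\sum_{k\le m}\tau\langle\ell_k,\delta_\tau u_k\rangle.\tag{5.5}$$
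Since $\partial_FW(\mathrm{Id},\theta_c)=0$ and $\sigma\wedge1\le\sigma^{1/\alpha}$, (5.3) shows
$$\varepsilon^{-1}|\partial_FW(F_k,\theta_{k-1})|\le C\big(|\nabla u_k|+|\mu_{k-1}|^{\rho/2}\big).$$
Also $\|\nabla u_k\|_2^2\le C+CE_k$. By (5.2) and Young's inequality,
$$E_m\le C+C\sum_{k\le m}\tau\big(E_k+\|\mu_{k-1}\|_\rho^\rho\big).\tag{5.6}$$

*Step 2 (The source):* Let $a_k=|\nabla\delta_\tau u_k|$. Then $\xi_k^{(\alpha)}\le C(\varepsilon a_k)^\alpha$ and $|F_k-F_{k-1}|\le C(\varepsilon a_k\wedge1)$. Expand $W^{\rm in}(\cdot,\theta_c)$ at $F_{k-1}$, and use $\partial_FW^{\rm in}=\partial_FW^{\rm cpl}-\theta\partial_{F\theta}W^{\rm cpl}$, (5.3), and (L.3). This yields
$$\varepsilon^\alpha|S_k|\le C(\varepsilon a_k)^\alpha+C\big[(\varepsilon^\alpha|\mu_{k-1}|\wedge1)+\varepsilon^{\alpha-1}+(\varepsilon a_k\wedge1)\big]\varepsilon a_k .$$
The bracket is at most $\varepsilon^{\alpha-1}(|\mu_{k-1}|^{1-1/\alpha}+1+a_k^{\alpha-1})$. Young's inequality therefore gives
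$$|S_k|^\rho\le C\big(1+a_k^2+|\mu_{k-1}|^\rho\big).\tag{5.7}$$

*Step 3 (Thermal estimate):* Let $\gamma=\rho$ if $\rho>1$, and let $\gamma\in(0,1)$ be arbitrary if $\rho=1$. Constants may depend on $\gamma$. Define $\chi$ by $\chi(0)=\chi'(0)=0$ and $\chi''(\sigma)=(1+|\sigma|)^{\gamma-2}$. Then
$$c|\sigma|^\rho-C\le\chi(\sigma)\le C(1+|\sigma|^\rho),\qquad|\chi'(\sigma)|\le C(1+|\sigma|)^{\rho-1},\qquad\chi''(\sigma)\le|\sigma|^{\rho-2}.$$
Test (5.1) with $\chi'(v_k)$. By convexity, $\delta_\tau v_k\,\chi'(v_k)\ge\delta_\tau\chi(v_k)$. The source term is at most $C(1+|S_k|^\rho+|\mu_k|^\rho)$. The boundary integrand is negative only where $|\mu_k|\le|\mu_{\flat,k}|$, so it is at least $-C(1+|\mu_{\flat,k}|^\rho)$. By (5.4),
$$\mathcal K_{k-1}\nabla\mu_k\cdot\nabla\chi'(v_k)\ge c\chi''(v_k)\big(|\nabla\mu_k|^2+|\nabla v_k|^2\big)-C\chi''(v_k)|e_k|^2 .$$
Distinguishing whether or not $|\nabla^2y_k|\le1$, we find
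$$\chi''(v_k)|e_k|^2\le C\varepsilon^{-2}(\varepsilon^\alpha|\mu_k|\wedge1)^\rho|\nabla^2y_k|^2\le C\big(|\mu_k|^\rho+\varepsilon^{-2}|\nabla^2y_k|^p\big).$$
Summation and (5.7) now give
$$\|\mu_m\|_\rho^\rho+\sum_{k\le m}\tau\int_\Omega\frac{|\nabla\mu_k|^2+|\nabla v_k|^2}{(1+|\mu_k|)^{2-\gamma}}\le C+CE_m+C\sum_{k\le m}\tau\big(E_k+\|\mu_k\|_\rho^\rho\big).\tag{5.8}$$

*Step 4 (Conclusion):* By (5.6), (5.8), and the discrete Gronwall lemma, $E_m+\|\mu_m\|_\rho^\rho\le C$ for $m\le n$, with $C$ independent of $n$. Morrey's inequality gives $\|F_n-\mathrm{Id}\|_\infty\le C\varepsilon^{2/p}\le\eta$ for small $\varepsilon$. Thus $F_{n+1}$ takes values in $\mathcal U$, and the induction closes. The bound on $S_k$ follows from (5.7).

Finally, let $\zeta$ be $\overline\mu_\tau$ or $\overline v_\tau$. By (5.8), $(1+|\zeta|)^{\gamma/2}$ is bounded in $L^\infty(I;L^2)\cap L^2(I;H^1)\subset L^{2(d+2)/d}(Q)$. So $\zeta$ is bounded in $L^{\gamma(d+2)/d}(Q)$. For $r=\frac{\gamma(d+2)}{d+\gamma}$, Hölder's inequality yields
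$$\int_Q|\nabla\zeta|^r\le\Big(\int_Q\frac{|\nabla\zeta|^2}{(1+|\zeta|)^{2-\gamma}}\Big)^{r/2}\Big(\int_Q(1+|\zeta|)^{\gamma(d+2)/d}\Big)^{1-r/2}\le C .$$
Taking $\gamma=\rho$, or $\gamma$ close to $1$ if $\rho=1$, covers the stated exponents. ∎

### 5.2. Passage to the limit

*Proof of Theorem 2.4.* Let $F_\varepsilon=\nabla y_\varepsilon$. By Proposition 3.1(iii), as $\tau\to0$ the functions $\overline v_\tau$ and $\overline S_\tau$ converge in $L^1(Q)$ to
$$v_\varepsilon=\varepsilon^{-\alpha}\big(W^{\rm in}(F_\varepsilon,\theta_\varepsilon)-W^{\rm in}(F_\varepsilon,\theta_c)\big),\qquad S_\varepsilon=\varepsilon^{-\alpha}\big(h(F_\varepsilon,\dot F_\varepsilon,\theta_\varepsilon)-\partial_tW^{\rm in}(F_\varepsilon,\theta_c)\big).$$
The bounds of Proposition 5.1 pass to this limit. Equation (2.3) becomes
$$\int_Q\mathcal K(F_\varepsilon,\theta_\varepsilon)\nabla\mu_\varepsilon\cdot\nabla\varphi-S_\varepsilon\varphi-v_\varepsilon\dot\varphi+\kappa\int_\Sigma(\mu_\varepsilon-\mu_\flat)\varphi=\int_\Omega v_0\varphi(0),\tag{5.9}$$
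where $v_0\to\bar c\mu_0$ in $L^2(\Omega)$ as $\varepsilon\to0$.

*Step 1 (Compactness):* By (5.9), $\dot v_\varepsilon$ is bounded in $L^1(I;H^{-n}(\Omega))$ for large $n$. The Aubin–Lions–Simon theorem [15] then shows that $(v_\varepsilon)$ is relatively compact in $L^1(Q)$. Along a subsequence, $v_\varepsilon$ converges a.e., so $\theta_\varepsilon\to\theta_c$ a.e. By (5.3), there is $\mu$ with $\mu_\varepsilon\to\mu$ and $v_\varepsilon\to\bar c\mu$ a.e. The a priori bounds upgrade this to the stated convergences of $\mu_\varepsilon$, and to $v_\varepsilon\to\bar c\mu$ in $L^1(Q)$. We may also assume $u_\varepsilon\rightharpoonup u$ in $H^1(I;H^1_{\Gamma_D})$.

*Step 2 (Mechanical equation):* Write
$$\varepsilon^{-1}\partial_FW(F_\varepsilon,\theta_\varepsilon)=\mathbb C_W\nabla u_\varepsilon+B_\varepsilon+O(\varepsilon^{2/p}|\nabla u_\varepsilon|),$$
$$B_\varepsilon=\varepsilon^{-1}\big(\partial_FW^{\rm cpl}(F_\varepsilon,\theta_\varepsilon)-\partial_FW^{\rm cpl}(F_\varepsilon,\theta_c)\big).$$
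By the mean value formula, (C), (L.2), and (L.3), we have $B_\varepsilon\to\mathbb B^{(\alpha)}\mu$ a.e. Moreover, $|B_\varepsilon|^2\le C|\mu_\varepsilon|^\rho$, and the right-hand side converges in $L^1(Q)$. Hence $B_\varepsilon\to\mathbb B^{(\alpha)}\mu$ in $L^2(Q)$.

The rescaled viscous stress is $\mathbb D_\varepsilon\nabla\dot u_\varepsilon$, where $\mathbb D_\varepsilon=\partial^2_{\dot F}R(F_\varepsilon,0,\theta_\varepsilon)$ is uniformly bounded and tends to $\mathbb C_D$ a.e. The term $\varepsilon^{-1}\partial_GH(\nabla^2y_\varepsilon)$ is $O(\varepsilon^{1-2/p})$ in $L^1(Q)$. Dividing (2.2) by $\varepsilon$ and passing to the limit gives (2.4).

*Step 3 (Strain rates and heat equation):* Letting $\tau\to0$ in (5.5) with $m=N$, we get
$$\int_Q\big(\mathbb D_\varepsilon\nabla\dot u_\varepsilon+\mathbb C_W\nabla u_\varepsilon+B_\varepsilon\big):\nabla\dot u_\varepsilon\le\int_I\langle\ell,\dot u_\varepsilon\rangle+o(1).$$
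The $\mathbb C_W$ term equals $\frac12\int_\Omega\mathbb C_W\nabla u_\varepsilon(T):\nabla u_\varepsilon(T)$ minus a constant, so it is weakly lower semicontinuous. Since $\Gamma_D$ has Lipschitz boundary, we may test (2.4) with $\dot u$ by density, cf. [1]. Comparing the two relations yields
$$\limsup_{\varepsilon\to0}\int_Q\mathbb D_\varepsilon\nabla\dot u_\varepsilon:\nabla\dot u_\varepsilon\le\int_Q\mathbb C_D\nabla\dot u:\nabla\dot u .$$
Expanding the square, we find $\int_Q\mathbb D_\varepsilon\nabla(\dot u_\varepsilon-\dot u):\nabla(\dot u_\varepsilon-\dot u)\to0$. By (5.2) and $u_\varepsilon(0)=u_0$, it follows that $u_\varepsilon\to u$ in $H^1(I;H^1)$. Consequently, using (L.3),
$$S_\varepsilon=\varepsilon^{-\alpha}\xi^{(\alpha)}+\big(\varepsilon^{2-\alpha}B_\varepsilon+\varepsilon^{1-\alpha}\theta_c\partial_{F\theta}W^{\rm cpl}(F_\varepsilon,\theta_c)\big):\nabla\dot u_\varepsilon\to S\quad\text{in }L^1(Q).$$
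Thus (5.9) converges to (2.5).

*Step 4 (Admissibility):* Fix $\tilde S\in L^2(Q)$ and $\phi\in C^\infty(\overline Q)$. Define the residual $\mathcal R\in L^2(I;H^1(\Omega)^*)$ by
$$\langle\mathcal R,\psi\rangle=\int_\Omega(\bar c\dot\phi-\tilde S)\psi+\bar{\mathbb K}\nabla\phi\cdot\nabla\psi+\kappa\int_\Gamma(\phi-\mu_\flat)\psi .$$
Let $\Theta(0)=0$, and let $\Theta'$ be the truncation of the identity at $\pm1$. Put $\phi_k=\phi(k\tau)$, $z_k=v_k-\bar c\phi_k$, and $\psi_k=\Theta'(z_k)$. Below, $o(1)$ refers to letting first $\tau\to0$ and then $\varepsilon\to0$, with $\phi$ fixed. Subtracting the time average of the residual from (5.1) gives
$$\int_\Omega\delta_\tau z_k\,\psi_k+(\mathcal K_{k-1}\nabla\mu_k-\bar{\mathbb K}\nabla\phi_k)\cdot\nabla\psi_k+\kappa\int_\Gamma(\mu_k-\phi_k)\psi_k=\int_\Omega(S_k-\tilde S_k)\psi_k-\langle\mathcal R_k,\psi_k\rangle .$$
Here $\tilde S_k$ is the mean of $\tilde S$, and $\mathcal R_k$ is the mean of $\mathcal R$ up to $O(\tau)$.

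The gradient $\nabla\psi_k$ vanishes outside $\{|z_k|<1\}$. On this set $|\mu_k|\le C_\phi$, and by (5.4)
$$\mathcal K_{k-1}\nabla\mu_k-\bar{\mathbb K}\nabla\phi_k=c_k^{-1}\mathcal K_{k-1}\nabla\psi_k+r_k,\qquad r_k=(\bar c\,c_k^{-1}\mathcal K_{k-1}-\bar{\mathbb K})\nabla\phi_k-c_k^{-1}\mathcal K_{k-1}e_k .$$
There we also have $|c_k-\bar c|\le C_\phi\varepsilon^{2/p}$ and $|e_k|\le C_\phi|\nabla^2y_k|$. Since $\underline{\mathcal K}_\tau-\bar{\mathbb K}=o(1)$ in $L^2(Q)$, it follows that $\sum_k\tau\int_{\{|z_k|<1\}}|r_k|^2=o(1)$.

On $\Gamma$, write $v_k=\tilde c\mu_k$, where $\tilde c$ is the mean of $c_V(F_k,\cdot)$ between $\theta_c$ and $\theta_k$. If $(\mu_k-\phi_k)\psi_k<0$, then $\mu_k$ lies between $\phi_k$ and $\bar c\phi_k/\tilde c$. In that case $|\mu_k|\le C_\phi$, and so $|\mu_k-\phi_k|\le C_\phi\varepsilon^{2/p}$ by (5.3). Hence the boundary term is at least $-o(1)$.

Now use $\delta_\tau z_k\,\psi_k\ge\delta_\tau\Theta(z_k)$ and $|\psi_k|\le1$, and absorb $\nabla\psi_k$ by Young's inequality. Summing and passing to the limit, we obtain
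$$\frac1T\int_Q\Theta\big(\bar c(\mu-\phi)\big)\le\int_\Omega\Theta\big(\bar c(\mu_0-\phi(0))\big)+\|S-\tilde S\|_{L^1(Q)}+C\big(\|\mathcal R\|+\|\mathcal R\|^2\big),$$
with $C$ independent of $\phi$. Let $\phi\to\mu[\tilde S]$ in $\mathcal X\subset C(I;L^2(\Omega))$. Then $\mathcal R\to0$, and
$$\int_Q\Theta\big(\bar c(\mu-\mu[\tilde S])\big)\le T\|S-\tilde S\|_{L^1(Q)} .$$
As $|\sigma|\le\Theta(\sigma)+\sqrt{2\Theta(\sigma)}$, the limit $(u,\mu)$ is admissible.

*Step 5 (Uniqueness):* Take the difference of two admissible solutions. If $\alpha>1$, testing (2.4) with the difference of the velocities shows that $u$ is unique. Then $S$ is unique, and so is $\mu$ by admissibility.

If $\alpha=1$, both temperatures lie in $\mathcal X$. We also test the heat equation with their difference divided by $\theta_c$, and add the two identities. The terms containing $\hat{\mathbb B}$ cancel, so both differences vanish.

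Uniqueness implies convergence of the whole family. ∎

## Appendix A. An example on the uniqueness class

Let $d=2$, $\alpha>1$, $\kappa=0$, and $\bar{\mathbb K}=\mathrm{Id}$. Suppose that near the origin $\Omega$ is the sector $\{0<\vartheta<3\pi/2\}$ in polar coordinates $(r,\vartheta)$. With a radial cutoff $\zeta$ equal to $1$ near the origin, set
$$Z=\zeta(r)\,r^{-2/3}\cos(2\vartheta/3).$$
Then $Z\in W^{1,1}(\Omega)\cap L^2(\Omega)$ but $Z\notin H^1(\Omega)$. Its pointwise Laplacian is bounded, and its normal derivative vanishes.

For smooth $\varphi$ we have $\int_\Omega\nabla Z\cdot\nabla\varphi=-\int_\Omega\varphi\Delta Z$. Indeed, the cosine has mean zero, so the arc $\{r=\delta\}$ contributes only $O(\delta^{1/3})$. Thus $tZ$ solves (2.5) with zero initial datum and source $\bar cZ-t\Delta Z\in L^2(Q)$.

Subtracting the solution in $\mathcal X$ with the same data gives a nonzero solution of the homogeneous problem in $L^1(I;W^{1,1}(\Omega))$. It can be added to $\mu$ without affecting (2.4) or (2.5). Hence weak solutions in the sense of Definition 2.3 need not be unique without admissibility.
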